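\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\nil}{\mathbf{0}}
\newcommand{\pc}{\mathbin{\|}}
\newcommand{\lm}{\mathbin{\lfloor\!\lfloor}}
\newcommand{\cm}{\mathbin{|}}
\newcommand{\res}{\backslash}
\newcommand{\mv}[1]{\xrightarrow{#1}}
\newcommand{\bis}{\mathrel{\underline{\leftrightarrow}}}

\title{Bisimilarity has No Finite Equational Basis over\\
CCS with Restriction or Relabelling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bisimilarity is known to be finitely based over recursion free CCS with
the auxiliary merges of Bergstra and Klop, provided that one leaves out
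either communication or both restriction and relabelling. We settle the
remaining case. In the presence of communication, adding restriction,
relabelling or both yields a finitely based theory if, and only if,
there is a single channel name. With two or more names, no finite set of
sound axioms proves even the sound equations in one variable. This
remains so for a general class of auxiliary operators, which includes
Hennessy's merge. The equational theory is nevertheless decidable. The
proofs rest on a cancellation argument, in which each action of a
variable leaves behind a prime parallel component that identifies it.
\end{abstract}

\section{Introduction}

The subject of this note is the equational theory of recursion free
CCS~\cite{Mi89} modulo strong bisimilarity. A \emph{basis} for that
theory is a set of sound equations from which all sound equations
follow, including those that contain variables. We determine when a
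finite basis exists for the calculus with communication, restriction and
relabelling. We begin by recalling how this question arose.

Hennessy and Milner~\cite{HM85} axiomatized bisimilarity of closed terms
by means of an infinite schema, the expansion law.
Moller~\cite{Mo89,Mo90} proved that no finite set of equations can
replace it unless the language is enlarged. The left merge and the
communication merge of Bergstra and Klop~\cite{BK84} provide a suitable
enlargement. Hennessy's merge~\cite{He88} does not~\cite{AFIL05a},
although it does suffice modulo split-2 bisimilarity~\cite{AFIL05b}. The
negative result was later extended to a large class of binary
operators~\cite{ACFIL22}.

Completeness for equations with variables is harder to achieve.
Moller~\cite{Mo89} obtained it for pure interleaving with the left
merge. His theorem has been extended, for finite sets of actions, in two
directions. Aceto, Fokkink, Ing\'olfsd\'ottir and Luttik~\cite{AFIL09}
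gave a finite basis for CCS with communication and the two auxiliary
merges, but without restriction and relabelling. Aceto,
Ing\'olfsd\'ottir, Luttik and van Tilburg~\cite{AILT08} gave a finite
basis in the presence of restriction and relabelling, but without
communication. The combination, which is the recursion free part of
Milner's calculus, was left open, and we know of no later solution. What
sets it apart is that restriction and relabelling do not distribute over
a parallel composition whose arguments communicate.

We prove that the two positive results cannot be combined. As soon as
there are two names, either of the two operators destroys the finite
basis property. For relabelling, let $f$ rename $b$ to $a$. The
obstruction is the family of equations that may be written informally as
\[
 x[f] \pc a.\bar a.a.\cdots \;\approx\;
 \bigl(x \pc (a+b).(\bar a+\bar b).(a+b).\cdots\bigr)[f] \enspace .
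\]
For restriction, it is a family in which two closed processes
synchronize many times on a private channel, after which one of them
offers an action that the other will never accept. In both cases the
variable prevents the closed processes from being expanded away. The
result holds for any collection of auxiliary operators that, like the
three merges above, give way to static operators after their first step.
It is sharp, since we also give a finite basis for a single name.

Our main tool adapts the central argument of~\cite{AFIL05b}. There, an
action that has started leaves a prime parallel component that no
ordinary process can imitate, and unique decomposition allows that
component to be identified and cancelled. Ordinary bisimilarity has no
started actions, but a substitution can supply them. We let each action
of a variable release a prime that performs only $\tau$-actions. Such a
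prime passes through every restriction and relabelling, and needs no
spare name. Cancelling it shows that a sound equation preserves which
variable performs which action.

The resulting description of soundness is bisimilarity under formal
hypotheses, a notion due to de Simone~\cite{dS85}. Its relation to the
bisimilarity of all closed instances has been studied by
Rensink~\cite{Re00}. The use of large branching degrees to recognize the
primes introduced by a substitution is borrowed from~\cite{AFIL09}. The
use of an invariant of equational derivations to refute finite
axiomatizability goes back, in process algebra, to Moller~\cite{Mo90}.

\medskip

Section~\ref{Sect:lang} presents the languages and the two families of
equations. Section~\ref{Sect:neg} proves the negative result, and
obtains decidability along the way. Section~\ref{Sect:one} gives the
finite basis for one name. Apart from standard facts on bisimilarity, we
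rely only on two unique decomposition theorems, which are stated where
they are used.

\section{The languages}\label{Sect:lang}

Let $\Lambda$ be a non-empty set of \emph{names}. The \emph{visible
actions}, ranged over by $\alpha$, are the names $a$ and their
complements $\bar a$, with $\bar{\bar a}=a$. An \emph{action} $\mu$ is a
visible action or $\tau$. We fix a countably infinite set of variables,
ordered like the natural numbers.

The \emph{static operators} are the constant $\nil$, which has no
transitions, parallel composition, the restrictions $\res L$ with
$L\subseteq\Lambda$, and the relabellings $[f]$. Here $f$ maps visible
actions to visible actions, commutes with complementation and fixes
$\tau$. We write $t\res a$ for $t\res\{a\}$. The rules for the static
operators form the upper part of Table~\ref{tab:sos}.

\begin{table}[ht]
\caption{SOS rules}\label{tab:sos}
\begin{gather*}
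\frac{x\mv{\mu}x'}{x\pc y\mv{\mu}x'\pc y}\qquad
\frac{y\mv{\mu}y'}{x\pc y\mv{\mu}x\pc y'}\qquad
\frac{x\mv{\alpha}x'\quad y\mv{\bar\alpha}y'}{x\pc y\mv{\tau}x'\pc y'}
\\[1ex]
\frac{x\mv{\mu}x'}{x\res L\mv{\mu}x'\res L}\ (\mu\notin L\cup\bar L)
\qquad
\frac{x\mv{\mu}x'}{x[f]\mv{f(\mu)}x'[f]}
\\[3ex]
\frac{}{\mu.x\mv{\mu}x}\qquad
\frac{x\mv{\mu}x'}{x+y\mv{\mu}x'}\qquad
\frac{y\mv{\mu}y'}{x+y\mv{\mu}y'}
\\[1ex]
\frac{x\mv{\mu}x'}{x\lm y\mv{\mu}x'\pc y}\qquad
\frac{x\mv{\alpha}x'\quad y\mv{\bar\alpha}y'}{x\cm y\mv{\tau}x'\pc y'}
\end{gather*}
\end{table}

\begin{defi}\label{Def:dynamic}
An operator $g$ is \emph{dynamic} if its rules have the form
\[
 \frac{x_i\mv{\mu_i}x_i'\quad(i\in I)}{g(x_1,\dots,x_k)\mv{\mu}T}
 \qquad (I\subseteq\{1,\dots,k\}) \enspace ,
\]
with finitely many rules for each choice of premises. The target $T$ is
built from static operators and variables. It contains each $x_i'$ with
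$i\in I$ exactly once, each $x_j$ with $j\notin I$ at most once, and no
other variable.
\end{defi}

Prefixing, choice, the left merge $\lm$ and the communication merge
$\cm$ are dynamic, as the lower part of Table~\ref{tab:sos} shows. So is
Hennessy's merge, which has the rules of both $\lm$ and $\cm$.

A \emph{language} contains $\nil$, the prefixes, $+$ and $\pc$. It
contains either all or none of the restrictions, and either all or none
of the relabellings. It may contain any further dynamic operators whose
targets are terms of the language. The \emph{size} of a term is the
number of occurrences of operators in it. A position in a term is
\emph{static} if all the operators above it are static.

Each transition of a closed term consumes a dynamic operator, and no
rule copies an argument. Closed terms therefore denote \emph{finite
processes}, that is, finite acyclic transition systems. Conversely,
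every finite process is denoted, up to bisimilarity, by a term built
from $\nil$, prefixes and $+$.

\begin{defi}
\emph{Bisimilarity}, written $\bis$, is the largest symmetric relation
on closed terms such that $p\bis q$ and $p\mv{\mu}p'$ imply
$q\mv{\mu}q'$ for some $q'$ with $p'\bis q'$. An equation $t\approx u$
is \emph{sound} if $\sigma(t)\bis\sigma(u)$ for every closed
substitution $\sigma$.
\end{defi}

Our rules are in the format of~\cite{dS85}, so bisimilarity is a
congruence and equational reasoning preserves soundness. Parallel
composition is associative and commutative modulo $\bis$, with unit
$\nil$.

We can now describe the two families of equations. For a name $a$, let
$a_j$ be $a$ if $j$ is even and $\bar a$ if $j$ is odd. Fix $n\geq 1$.

For the first family, take distinct names $a,b$. Let $f$ be the
relabelling that maps $b$ to $a$ and fixes all other names. Put
$r_{n+1}=r'_{n+1}=\nil$ and, for $0\leq j\leq n$,
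\[
 r_j=a_j.r_{j+1} \enspace ,\qquad
 r'_j=a_j.r'_{j+1}+b_j.r'_{j+1} \enspace .
\]
The equation is
\begin{equation}
 x[f]\pc r_0 \;\approx\; (x\pc r'_0)[f] \enspace .
 \tag{$A_n$}
\end{equation}

For the second family, take distinct names $a,c$. Put $p_{n+1}=c.\nil$
and $p'_{n+1}=q_{n+1}=\nil$ and, for $0\leq j\leq n$,
\[
 p_j=a_j.\nil+c.p_{j+1} \enspace ,\qquad
 p'_j=a_j.\nil+c.p'_{j+1} \enspace ,\qquad
 q_j=a_j.\nil+\bar c.q_{j+1} \enspace .
\]
The equation is
\begin{equation}
 \bigl(((x\res c)\pc p_0)\res a\pc q_0\bigr)\res c \;\approx\;
 \bigl(((x\res c)\pc p'_0)\res a\pc q_0\bigr)\res c \enspace .
 \tag{$B_n$}
\end{equation}

\begin{fact}\label{Fact:sound}
The equations $A_n$ and $B_n$ are sound.
\end{fact}

\begin{proof}
For $A_n$, relate $p[f]\pc r_j$ and $(p\pc r'_j)[f]$ for all closed $p$
and all $j$. On both sides $p$ can move alone. For $j\leq n$, both sides
can increase the index by performing $a_j$, or by a synchronization in
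which $p$ performs $\bar a_j$ or $\bar b_j$. There are no other
transitions.

In $B_n$, the terms $p_{n+1}$ and $p'_{n+1}$ are reached only through
$n+1$ synchronizations on $c$. By then the partner has become $\nil$, so
the prefix in $p_{n+1}$ is never executed.
\end{proof}

\section{The Non-Existence of a Finite Basis}\label{Sect:neg}

This section is devoted to the following result.

\begin{thm}\label{Thm:main}
Assume that there are at least two names, and consider a language with
restriction or relabelling. For each $k$, there is a sound equation in
one variable that does not follow from the sound equations whose sides
have size at most $k$. In particular, there is no finite basis.
\end{thm}

Neither $\Lambda$ nor the set of dynamic operators has to be finite
here. The theorem therefore also excludes finitely many axiom schemas
whose parameters are actions, sets of names and relabellings.

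For the proof we need transitions between terms with variables. A
\emph{hypothesis} is a triple $(x,\mu,y)$, where $x<y$ are variables. We
call $y$ its \emph{target}. A \emph{symbolic transition}
$t\mv{\mu,H}t'$ is labelled with an action and a finite multiset of
hypotheses. Symbolic transitions are generated by the axioms
\[
 x\mv{\mu,\{(x,\mu,y)\}}y
\]
and by the SOS rules, where the conclusion of a rule carries the sum of
the multisets of its premises. A term has finitely many transitions with
any given label. The transitions of a closed term are the usual ones,
with $H=\emptyset$. We write $\simeq$ for bisimilarity with respect to
symbolic transitions.

We call $H$ \emph{fresh} for a term if its targets are pairwise distinct
and do not occur in that term.

\begin{lem}\label{Lem:subst}
Let $t$ be a term and $\sigma$ a substitution.
\begin{enumerate}
\item Suppose that $t\mv{\mu,H}t'$, where
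 $H=\{(x_i,\mu_i,y_i)\mid i\in I\}$ is fresh for $t$, and that
 $\sigma(x_i)\mv{\mu_i,H_i}s_i$ for each $i\in I$. Then
 $\sigma(t)\mv{\mu,\sum_i H_i}\sigma'(t')$, where $\sigma'$ maps each
 $y_i$ to $s_i$ and agrees with $\sigma$ elsewhere.
\item Every derivation of a transition of $\sigma(t)$ arises in this
 way. The $y_i$ can be chosen outside any given finite set.
\item In any transition $t\mv{\mu,H}t'$, each occurrence of a variable
 that moves is replaced by its target, at a static position of $t'$. If
 $H$ is fresh for $t$, then each target occurs in $t'$ exactly once.
\end{enumerate}
\end{lem}

\begin{proof}
Use induction on $t$. For a variable all three claims are immediate. A
rule for an operator tests only the actions of its arguments, and copies
none of them, which gives the induction step for (1) and (2). It places
every argument that moves at a static position, which gives the step
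for~(3).
\end{proof}

A \emph{fresh bisimulation} is a symmetric relation $R$ on terms such
that, whenever $t\mathrel{R}u$ and $t\mv{\mu,H}t'$ with $H$ fresh for
$t$ and $u$, there is a transition $u\mv{\mu,H}u'$ with
$t'\mathrel{R}u'$. The next theorem is where cancellation enters.

\begin{thm}\label{Thm:symbolic}
For all terms $t,u$ of a language, the following are equivalent:
\begin{enumerate}
\item $t\approx u$ is sound;
\item $t\simeq u$;
\item $t$ and $u$ are related by a fresh bisimulation.
\end{enumerate}
\end{thm}

We defer its proof to the end of the section, and first derive
Theorem~\ref{Thm:main} from it.

\medskip

A \emph{thread} of a term is an occurrence of a subterm, at a static
position, that is a variable or has a dynamic operator at its head. By
the rules for the static operators, every transition is made either by
one thread, or by two threads that perform visible actions and
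synchronize. Each thread that takes part is replaced by the term it
moves to. We call the threads within that term its \emph{children}. The
other threads, and the static operators above them, stay as they were.
This has a consequence that we shall use repeatedly.

\begin{fact}\label{Fact:persist}
Suppose that one or two threads of a term take no part in a given step.
Then they can make a transition with a given label after that step if,
and only if, they can do so before it.
\end{fact}

If the language has relabelling, we work with $A_n$, and call this
\emph{case A}. Otherwise we work with $B_n$, and call this \emph{case
B}. Fix variables $x<y<z$. A \emph{run} of a term $t$ whose only
variable is $x$ is a sequence
\[
 t\mv{\tau,\{(x,\tau,y)\}}t_0\mv{\mu_0,\emptyset}t_1
  \mv{\mu_1,\emptyset}\cdots\mv{\mu_{n-1},\emptyset}t_n \enspace ,
\]
with a chosen derivation for each step. Here $\mu_j=a_j$ in case A, and
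$\mu_j=\tau$ in case B.

The variable $y$ occurs exactly once in each $t_j$, at a static
position. The operators above it do not change from $t_0$ onwards. Each
parallel composition above $y$ has one argument that does not contain
$y$. We call these arguments the \emph{components} of $t_j$. Every
thread other than $y$ lies in exactly one component.

The threads of $t_0$ have \emph{age} $0$, and the age of a child exceeds
that of its parent by one. Thus a thread of age $n$ in $t_n$ was created
in the last step of the run.

\begin{defi}\label{Def:witness}
Let $s$ be a component of $t_n$, or a thread of $t_n$ other than $y$. We
call $s$ a \emph{witness} if it has a move $s\mv{\alpha,\emptyset}s'$,
with $\alpha$ visible, such that the following holds.
\begin{itemize}
\item In case A, this move is part of a transition of $t_n$ labelled
 $(\tau,\{(y,\bar a_n,z)\})$, and also of one labelled
 $(\tau,\{(y,\bar b_n,z)\})$.
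\item In case B, this move is part of a transition of $t_n$ labelled
 $(\tau,\emptyset)$, and $s'$ has a transition labelled
 $(\alpha,\emptyset)$.
\end{itemize}
A term is \emph{marked} if it has a run in whose last term some
component is a witness.
\end{defi}

Each side of $A_n$ and of $B_n$ has a single possible last term $t_n$.
The left-hand sides are marked, with witnesses $r_n$ and $p_n$. The
right-hand side of $A_n$ is not, since each move of $r'_n$ synchronizes
with only one action of $y$. Neither is that of $B_n$, since the
synchronization of $p'_n$ and $q_n$ leaves both of them as $\nil$.

Call a term \emph{relevant} if its only variable is $x$ and it is
related by $\simeq$ to the left-hand side of the equation under
consideration.

\begin{prop}\label{Prop:witness}
Let $t_n$ be the last term in a run of a relevant term.
\begin{enumerate}
\item If some component of $t_n$ is a witness, then so is some thread of
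 age $n$.
\item If some thread of $t_n$ is a witness, then so is its component.
\end{enumerate}
\end{prop}

\begin{proof}
We treat the two cases in turn.

\smallskip\noindent\textsc{Case A.}
Matching the run with that of the left-hand side gives
$t_j\simeq y[f]\pc r_j$ for each $j$. The steps from $t_0$ to $t_n$ are
visible, so each is made by a single thread. For $1\leq j<n$, the label
$(a_j,\emptyset)$ is not enabled in $t_{j-1}$. By
Fact~\ref{Fact:persist}, the thread that moves in $t_j$ is therefore a
child of the one that moved in $t_{j-1}$. Hence it has age $j$.

The move of a witnessing component is made by one of its threads, and
that thread is a witness too. The label $(\tau,\{(y,\bar a_n,z)\})$ is
not enabled in $t_{n-1}$, so the thread was created in the last step,
and has age $n$. This proves (1).

For (2), note that the move of a witnessing thread synchronizes with
$y$, which lies outside its component. It thus induces a visible move of
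the component, the same one in both transitions.

\smallskip\noindent\textsc{Case B.}
Recall that there is no relabelling in this case. Let
\[
 T_j=\bigl(((y\res c)\pc p_j)\res a\pc q_j\bigr)\res c
 \qquad(0\leq j\leq n+1) \enspace .
\]
Call a transition labelled $(\tau,\emptyset)$ a \emph{tick}. For
$j\leq n$ we have $t_j\simeq T_j$, and every tick of $t_j$ leads to a
term related by $\simeq$ to $T_{j+1}$. The two labels
\begin{equation}\label{Eqn:pins}
 (\tau,\{(y,\bar a_j,z)\})\qquad\text{and}\qquad(a_j,\emptyset)
\end{equation}
are enabled in $T_j$. Neither is enabled in $T_{j+1}$ or, if $j\geq1$,
in $T_{j-1}$.

Choose a thread $\theta_j$ of $t_j$ that produces the first label by
synchronizing with $y$, and a thread $\theta'_j$ that produces the
second. We claim that they lie in different components. Suppose that
they lie in the same one, and consider the parallel composition at which
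it meets $y$. Because of $\theta_j$, the action $\bar a_j$ of $y$
reaches that operator. Because of $\theta'_j$, the name $a$ is not
restricted above it. So $t_j$ enables the label
$(\bar a_j,\{(y,\bar a_j,z)\})$. But $T_j$ does not, which proves the
claim.

Every tick of $t_j$ disables both labels in (\ref{Eqn:pins}). By
Fact~\ref{Fact:persist}, it follows that
\begin{equation}\label{Eqn:tick}
 \text{every tick of $t_j$ is a synchronization of $\theta_j$ and
 $\theta'_j$.}
\end{equation}
For $j\geq1$, neither label is enabled in $t_{j-1}$. Each of $\theta_j$
and $\theta'_j$ is therefore a child of $\theta_{j-1}$ or of
$\theta'_{j-1}$. By induction, both have age $j$.

To prove (1), let the component $s$ be a witness through
$s\mv{\alpha,\emptyset}s'$. By (\ref{Eqn:tick}), this move is made by a
thread $\theta\in\{\theta_n,\theta'_n\}$. The subsequent $\alpha$-move
of $s'$ is made by a child of $\theta$. Otherwise a thread other than
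$\theta$ would already give $s$ a move labelled $(\alpha,\emptyset)$.
That move could replace the move of $\theta$ in the tick, contrary to
(\ref{Eqn:tick}). So $\theta$ is a witness of age $n$.

To prove (2), let a thread be a witness with action $\alpha$. By
(\ref{Eqn:tick}), its partner in the tick lies in another component.
Hence $\alpha$ is not restricted between the thread and the root of its
component, and the component can perform both $\alpha$-moves.
\end{proof}

We next show that a small axiom cannot remove a witness.

\begin{prop}[Invariance]\label{Prop:invariance}
Let $l\approx r$ be a sound equation in which $l$ has size less than
$n$. Let $t=C[\sigma(l)]$ and $u=C[\sigma(r)]$ be relevant terms, where
$C$ is a context with one hole. If $t$ is marked, then so is $u$.
\end{prop}

\begin{proof}
Take a run $t,t_0,\dots,t_n$ that shows $t$ to be marked. Apply
Lemma~\ref{Lem:subst}(2) first to $C$, regarding its hole as a variable,
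and then to $l$. Each step of the run splits into a transition of the
context, at most one symbolic transition of the current derivative of
$l$, and transitions of substituted terms. We choose all the targets to
be new variables.

By Theorem~\ref{Thm:symbolic}, the term $r$ can match the symbolic
transitions of $l$. Lemma~\ref{Lem:subst}(1) then assembles a run
$u,u_0,\dots,u_n$ such that
\[
 t_j=C_j[\sigma_j(l^j)] \enspace ,\qquad
 u_j=C_j[\sigma_j(r^j)] \enspace ,\qquad l^j\simeq r^j \enspace ,
\]
where $C_j$ has at most one hole. The same construction gives the
following property.
\begin{itemize}
\item[$(*)$] Each transition of $t_n$ has a counterpart in $u_n$ with
 the same label, in which the context and the substituted terms make the
 same moves.
\end{itemize}
Moreover, $\sigma_n(l^n)\simeq\sigma_n(r^n)$, since substitution
preserves soundness. We distinguish two cases.

\smallskip\noindent
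\textsc{The hole does not contain $y$.} Then the hole, if there is one,
lies within a component. So $t_n$ and $u_n$ have the same operators
above $y$, and their corresponding components are related by $\simeq$.
These data determine whether a component is a witness. Hence $u$ is
marked.

\smallskip\noindent
\textsc{The hole contains $y$.} Then the hole is at a static position in
each of $C_0,\dots,C_n$. Every thread of $t_j$ is therefore of one of
three kinds:
\begin{enumerate}
\item[(i)] it lies outside the hole;
\item[(ii)] it lies within a substituted term;
\item[(iii)] its head is a dynamic operator of $l^j$.
\end{enumerate}
Targets of rules contain no dynamic operators. So the head of a thread
of kind (iii) stems from $l$, and its parent, if any, is also of kind
(iii). A thread of that kind and of age $m$ thus accounts, together with
its ancestors, for $m+1$ operators of $l$. Its age is at most $n-2$.

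By Proposition~\ref{Prop:witness}(1), some thread $\theta$ of age $n$ is
a witness in $t_n$. If it is of kind (i), then it is also a thread of
$u_n$. Otherwise $\theta$ and its parent lie in the hole and, by their
ages, are both of kind (ii). The parent moved in the last step. So
$\theta$ is at a static position of $\sigma_n(w)$, where $w$ is the
target of a hypothesis used by $l^{n-1}$ in that step. The matching
transition of $r^{n-1}$ uses the same hypothesis. By
Lemma~\ref{Lem:subst}(3), $w$ occurs exactly once in $r^n$, at a static
position. Again $\theta$ is a thread of $u_n$.

In either event, $(*)$ shows that $\theta$ is a witness in $u_n$. By
Proposition~\ref{Prop:witness}(2), $u$ is marked.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:main}]
Take $n=k+1$. Suppose that $A_n$ (in case A) or $B_n$ (in case B)
follows from sound equations whose sides have size at most $k$. Then a
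finite sequence of terms leads from its left-hand side to its right-hand
side, each step replacing an instance of one side of an axiom by the
corresponding instance of the other side. After substituting $\nil$ for
all variables other than $x$, every term in the sequence is relevant, by
Theorem~\ref{Thm:symbolic}. The first term is marked, so by
Proposition~\ref{Prop:invariance} the last one is too. This is a
contradiction, and the equation is sound by Fact~\ref{Fact:sound}.
\end{proof}

\begin{rem}
An axiom that is sound for a congruence included in bisimilarity is
sound in our sense. Theorem~\ref{Thm:main} therefore holds for every
such congruence that validates the family in use. Split-2 bisimilarity
over CCS with Hennessy's merge~\cite{AFIL05b} is an example, when
restriction and relabelling treat the start and the finish of an action
as they treat the action itself.
\end{rem}

It remains to prove Theorem~\ref{Thm:symbolic}. By \emph{interleaving}
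we mean parallel composition without the rule for communication. A
finite process is \emph{prime} if it is not bisimilar to $\nil$, nor to
an interleaving of two processes that both differ from $\nil$ modulo
$\bis$.

\begin{fact}[Milner and Moller~\cite{MM93}]\label{Fact:MM}
Every finite process is bisimilar to an interleaving of primes. The
multiset of their bisimilarity classes is unique.
\end{fact}

For $k\geq1$, let $M_k=\sum_{i=1}^{k}\tau^i.\nil$. These processes will
take the place of the started actions of~\cite{AFIL05b}. As they perform
only $\tau$-actions, their parallel composition with any process is an
interleaving. For the same reason,
\begin{equation}\label{Eqn:extrude}
 S[M_k\pc p]\bis M_k\pc S[p]
\end{equation}
whenever $S$ is a closed context with its hole at a static position.
This is immediate for a single static operator, and follows in general
by induction on $S$.

\begin{prop}[Cancellation]\label{Prop:cancel}
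Let each of the closed terms $p,q$ have at most $W$ immediate
derivatives, up to bisimilarity. Let $P$ and $Q$ be parallel
compositions, possibly empty, of processes $M_k$ with $k>W$. If
$P\pc p\bis Q\pc q$, then $P$ and $Q$ have the same multiset of factors,
and $p\bis q$.
\end{prop}

\begin{proof}
Each $M_k$ is prime, because it has a transition to $\nil$. Different
indices give different depths, so the $M_k$ are pairwise inequivalent. A
process of the form $M_k\pc p'$ has $k$ immediate derivatives of
pairwise different depths. Hence no $M_k$ with $k>W$ is a prime factor
of $p$ or of $q$. Both claims now follow from Fact~\ref{Fact:MM}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:symbolic}]
Clearly (2) implies (3). If $R$ is a fresh bisimulation, then by
Lemma~\ref{Lem:subst} the pairs $(\sigma(t),\sigma(u))$, with
$t\mathrel{R}u$ and $\sigma$ closed, form a bisimulation. So (3)
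implies~(1).

Assume (1), and let $V$ be a finite set of hypotheses. A
\emph{$V$-transition} is a symbolic transition all of whose hypotheses
lie in $V$. We first show that $t$ and $u$ are bisimilar with respect to
$V$-transitions.

A term has finitely many $V$-transitions. Each of them consumes a
dynamic operator, or replaces a variable by a larger one that occurs in
$V$. So the set $\mathcal{T}$ of terms reachable from $t$ or $u$ by
$V$-transitions is finite. Let $W$ bound the number of $V$-transitions
of each term in $\mathcal{T}$. Choose pairwise distinct numbers
$k(h)>W$ for $h\in V$. Define a closed substitution by
\[
 \sigma(v)=\sum_{h=(v,\mu,w)\in V}\mu.\bigl(M_{k(h)}\pc\sigma(w)\bigr)
 \enspace ,
\]
where the empty sum is $\nil$. This recursion terminates, since $V$ is
finite and $v<w$. For a multiset $H$ over $V$, let $M_H$ be the parallel
composition of the processes $M_{k(h)}$ for $h\in H$.

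By Lemma~\ref{Lem:subst} and (\ref{Eqn:extrude}), the $\mu$-derivatives
of $\sigma(s)$ are, up to bisimilarity, exactly the processes
\[
 M_H\pc\sigma(s')\quad\text{such that $s\mv{\mu,H}s'$ is a
 $V$-transition.}
\]
In particular, $\sigma(s)$ has at most $W$ immediate derivatives up to
bisimilarity when $s\in\mathcal{T}$.

Suppose that $s_1,s_2\in\mathcal{T}$, that $\sigma(s_1)\bis\sigma(s_2)$,
and that $s_1\mv{\mu,H}s_1'$ is a $V$-transition. Then there is a
$V$-transition $s_2\mv{\mu,K}s_2'$ with
\[
 M_H\pc\sigma(s_1')\bis M_K\pc\sigma(s_2') \enspace .
\]
Proposition~\ref{Prop:cancel} yields $H=K$ and
$\sigma(s_1')\bis\sigma(s_2')$. Since $\sigma(t)\bis\sigma(u)$, the
terms $t$ and $u$ are bisimilar with respect to $V$-transitions.

Finally, let $R$ relate two terms if they are bisimilar with respect to
$V$-transitions for every finite $V$. Suppose that $s_1\mathrel{R}s_2$
and $s_1\mv{\mu,H}s_1'$. There are finitely many transitions
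$s_2\mv{\mu,H}s_2'$. If none of them satisfied $s_1'\mathrel{R}s_2'$,
then each would fail for some finite set of hypotheses. All would fail
for the union of these sets and $H$, contradicting
$s_1\mathrel{R}s_2$. So $R$ is included in $\simeq$, and (2) holds.
\end{proof}

\begin{cor}
For a language with finitely many names and operators, it is decidable
whether an equation is sound.
\end{cor}

\begin{proof}
A symbolic transition either consumes a dynamic operator or changes only
variables. So the terms reachable from the two sides have bounded size.
Up to renaming of variables, there are then finitely many pairs of such
terms, and each pair has finitely many transitions with fresh
hypotheses. Soundness is invariant under renaming. The largest fresh
bisimulation on these pairs can therefore be computed by successive
deletion, and Theorem~\ref{Thm:symbolic} applies.
\end{proof}

\section{A Finite Basis for One Name}\label{Sect:one}

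We now show that the second name in Theorem~\ref{Thm:main} is needed.
Let $\Lambda=\{a\}$, and let the dynamic operators be those of
Table~\ref{tab:sos}. The empty restriction and the identity relabelling
are removed by one axiom each, so we ignore them. We write $\partial t$
for $t\res a$, and $\nu t$ for the relabelling of $t$ that exchanges $a$
and $\bar a$. Let $\mathcal{E}$ be the finite set of equations in
Table~\ref{tab:ax}. If the language lacks $\partial$ or $\nu$, omit all
mention of that operator from the table and from what follows.

\begin{table}[ht]
\caption{The axiom system $\mathcal{E}$
($\alpha\in\{a,\bar a\}$ and $\mu\in\{a,\bar a,\tau\}$)}\label{tab:ax}
\[
\begin{array}{|r@{\;\approx\;}l@{\qquad}r@{\;\approx\;}l|}
\hline
x+y & y+x & (x+y)+z & x+(y+z)\\
x+x & x & x+\nil & x\\
x\pc y & y\pc x & (x\pc y)\pc z & x\pc(y\pc z)\\
x\pc y & x\lm y+y\lm x+x\cm y & x\lm\nil & x\\
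\nil\lm x & \nil & (x+y)\lm z & x\lm z+y\lm z\\
\mu.x\lm y & \mu.(x\pc y) & (x\lm y)\lm z & x\lm(y\pc z)\\
\hline
\nil\cm x & \nil & (x+y)\cm z & x\cm z+y\cm z\\
x\cm y & y\cm x & (x\lm y)\cm z & (x\cm z)\lm y\\
(x\cm y)\cm z & \nil & x\cm\alpha.y & (x\cm\alpha.\nil)\lm y\\
\tau.x\cm y & \nil & \partial x\cm y & \nil\\
\alpha.x\cm\alpha.y & \nil & \alpha.x\cm\bar\alpha.y & \tau.(x\pc y)\\
\hline
\partial\nil & \nil & \partial(x+y) & \partial x+\partial y\\
\partial(\alpha.x) & \nil & \partial(\tau.x) & \tau.\partial x\\
\partial(\partial x\lm y) & \partial x\lm\partial y &
 \partial(x\lm(y\pc\partial z)) & \partial(x\lm y)\lm\partial z\\
\hline
\nu\nil & \nil & \nu(x+y) & \nu x+\nu y\\
\nu(\alpha.x) & \bar\alpha.\nu x & \nu(\tau.x) & \tau.\nu x\\
\nu(x\lm y) & \nu x\lm\nu y & \nu(x\cm y) & \nu x\cm\nu y\\
\nu\partial x & \partial x & \partial\nu x & \partial x\\
\nu\nu x & x & \multicolumn{2}{c|}{}\\
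\hline
\end{array}
\]
\end{table}

\begin{thm}\label{Thm:one}
An equation is sound if, and only if, it follows from $\mathcal{E}$.
\end{thm}

Each axiom is checked by comparing the initial transitions of its two
sides. One uses that $\nu$ is a symmetry of the rules, and that
$\partial(p\pc\partial q)\bis\partial p\pc\partial q$, since
$\partial q$ performs only $\tau$-actions. For completeness we follow
the plan of~\cite{AFIL05b}, combining normal forms with a decomposition
result.

\begin{defi}
A \emph{literal} $\xi$ is a term $x$ or $\nu x$, where $x$ is a
variable. A \emph{guard} $g$ has one of the forms $\xi$,
$\xi\cm\alpha.\nil$ and $\xi\cm\xi'$. A term is \emph{simple} if it has
one of the forms
\[
 \mu.u \enspace ,\qquad g\lm u \enspace ,\qquad
 \partial(g\lm t)\lm u \enspace ,
\]
where $t$ and $u$ are arbitrary terms, called its \emph{arguments}.
\end{defi}

\begin{prop}[Normalization]\label{Prop:nf}
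Every term is provably equal to a sum of simple terms.
\end{prop}

\begin{proof}
We use structural induction. We have $x\approx x\lm\nil$, and the cases
of $\nil$, prefixing and $+$ are trivial. Parallel composition reduces
to $\lm$ and $\cm$. By the laws for $+$ and $\nil$, it remains to treat
$s\lm v$, $\partial s$, $\nu s$ and $s\cm s'$, for simple $s$ and $s'$.

The laws for $\mu.x\lm y$ and $(x\lm y)\lm z$ deal with $s\lm v$. The
term $\partial s$ is handled by the laws for prefixes, by
$x\lm\nil\approx x$, or by the law for $\partial(\partial x\lm y)$,
according to the form of $s$. In $\nu s$ we push $\nu$ inwards, noting
that $\nu g$ is provably equal to a guard. In $s\cm s'$ we first move
the left merges outwards. The remaining communication is provably $\nil$
unless it is between two literals, between a literal and a visible
prefix, or between complementary prefixes. In each of these cases it is
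provably equal to a simple term.
\end{proof}

We need a measure that is invariant under sound equations and also
counts actions hidden by $\partial$. Consider a sequence of symbolic
transitions from $t$ in which all targets are distinct and do not occur
in $t$. Call these targets \emph{new}, and call a step \emph{idle} if
all the threads that make it are new variables. Each other step consumes
a dynamic operator or an occurrence of a variable of $t$. Let $d(t)$ be
the largest number of non-idle steps in such a sequence.

\begin{lem}\label{Lem:measure}
If $t\approx u$ is sound, then $d(t)=d(u)$. If $v$ is an argument of a
simple summand of $t$, then $d(v)<d(t)$.
\end{lem}

\begin{proof}
New variables are threads. So a step labelled $(\mu,H)$ is idle exactly
when $H$ consists of two hypotheses on new variables, or of one
hypothesis on a new variable whose action is visible if, and only if,
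$\mu$ is. Idleness thus depends only on labels, and the first claim
follows from Theorem~\ref{Thm:symbolic}.

Every simple term has an initial step, which is not idle. After it, the
argument $u$ can perform any of its sequences. In the third form, the
initial step also puts a new variable in parallel with the other
argument, under $\partial$. That argument can then perform any of its
sequences as well, since the new variable and its successors can
synchronize with each visible action. Steps that were not idle remain
so.
\end{proof}

Write $(t,u)\equiv(t',u')$ if the equation
\[
 \partial(z\pc t)\pc u\approx\partial(z\pc t')\pc u'
\]
is sound, where $z$ is a variable that occurs in none of $t,u,t',u'$.
The next result says that two such pairs differ only by factors that may
cross the restriction.

\begin{prop}\label{Prop:pairs}
If $(t,u)\equiv(t',u')$, then there are terms $t_0,u_0,s,s'$ for which
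the following equations are sound:
\[
 t\approx t_0\pc\partial s \enspace ,\quad
 u\approx u_0\pc\partial s' \enspace ,\quad
 t'\approx t_0\pc\partial s' \enspace ,\quad
 u'\approx u_0\pc\partial s \enspace .
\]
\end{prop}

Before proving it, we show how it yields completeness.

\begin{proof}[Proof of Theorem~\ref{Thm:one}]
Let $v\approx v'$ be sound. We use induction on $d(v)=d(v')$. By
Proposition~\ref{Prop:nf}, we may take both sides to be sums of simple
terms. By symmetry, it suffices to prove each summand $e$ of $v$ equal
to a summand of $v'$. Theorem~\ref{Thm:symbolic} gives $v\simeq v'$.

If $e=\mu.u$, then its transition has no hypotheses. It is therefore
matched by a summand $\mu.u'$ with $u\simeq u'$. The induction
hypothesis applies, by Lemma~\ref{Lem:measure}.

Otherwise $e$ has a guard $g$. Choose a $\tau$-transition of $e$ whose
hypotheses are fresh for $v$ and $v'$. It has one hypothesis with action
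$\tau$, one with a visible action, or two hypotheses, according to the
form of $g$. So the matching summand $e'$ has a guard $g'$ of the same
form, over the same variables. After the transition, a new variable can
produce a visible action of the whole term exactly if it is not under
$\partial$. Hence $e$ and $e'$ are simple terms of the same form.

\smallskip\noindent
\textsc{Case} $e=g\lm u$ and $e'=g'\lm u'$. The visible actions of a new
variable reveal whether it is under $\nu$. So $g$ and $g'$ have the same
literals. If they contain a prefix, its action is then determined by the
hypothesis. Thus $g=g'$, up to commutativity of $\cm$. Substituting
$\nil$ for the new variables in the two derivatives shows that
$u\approx u'$ is sound, and the induction hypothesis applies.

\smallskip\noindent
\textsc{Case} $e=\partial(g\lm t)\lm u$ and
$e'=\partial(g'\lm t')\lm u'$. Let $z$ be one of the new variables. We
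may use commutativity of $\cm$ and the derivable equation
$\partial(g\lm t)\approx\partial(\nu g\lm\nu t)$ in both summands. We
can thus assume that, in each guard, $z$ stems from the first literal,
and that this literal does not contain $\nu$. The hypotheses then
determine the rest of the guard, so $g=g'$. Substituting $\nil$ for the
other new variable, if there is one, gives $(t,u)\equiv(t',u')$.

The four equations in Proposition~\ref{Prop:pairs} are provable, by
Lemma~\ref{Lem:measure} and the induction hypothesis. Using them, we
derive
\[
 e\approx\partial\bigl(g\lm(t_0\pc\partial s)\bigr)
          \lm(u_0\pc\partial s')
  \approx\partial(g\lm t_0)\lm(u_0\pc\partial s\pc\partial s')
 \enspace .
\]
The last term is provably equal to $e'$ in the same way.
\end{proof}

For Proposition~\ref{Prop:pairs} we appeal to the abstract decomposition
theorem that is also used in~\cite{AFIL05b}.

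\begin{fact}[{Luttik~\cite[Theorem~13]{Lu03}}]\label{Fact:Luttik}
Let a commutative monoid carry a partial order $\preccurlyeq$ that is
compatible with the product and has the unit as its least element.
Suppose that
\begin{enumerate}
\item whenever $m\preccurlyeq m_1m_2$, we have $m=m_1'm_2'$ for some
 $m_1'\preccurlyeq m_1$ and $m_2'\preccurlyeq m_2$, and
\item there is a strictly monotone homomorphism into $(\mathbb{N},+,0)$.
\end{enumerate}
Then every element is a product of indecomposable elements, uniquely up
to their order.
\end{fact}

\begin{proof}[Proof of Proposition~\ref{Prop:pairs}]
Multiply pairs by taking the parallel composition in each coordinate.
The relation $\equiv$ is preserved by multiplication with $(t_1,u_1)$:
substitute $z\pc t_1$ for $z$, and put $u_1$ in parallel. Its classes
therefore form a commutative monoid, with unit $(\nil,\nil)$.

A \emph{reduction} of a pair consists of a symbolic transition of one
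coordinate, with fresh hypotheses, followed by the substitution of
$\nil$ for the targets. Each transition of a coordinate gives a
transition of $\partial(z\pc t)\pc u$, in which a visible action of $t$
synchronizes with $z$. Conversely, every transition of that term arises
so, except for a $\tau$-move of $z$ alone, which is recognizable from
its label. By Theorem~\ref{Thm:symbolic}, equivalent pairs can thus
match each other's reductions up to $\equiv$.

If both second coordinates are $\nil$, this matching preserves the label
of the transition of the first coordinate. The pairs of terms $t,t'$
with $(t,\nil)\equiv(t',\nil)$ therefore form a fresh bisimulation.
Together with the substitution of $\nil$ for $z$, this shows:
\begin{equation}\label{Eqn:inj}
 \text{if $(t,\nil)\equiv(t',\nil)$ or $(\nil,t)\equiv(\nil,t')$, then
 $t\approx t'$ is sound.}
\end{equation}

Write $m\preccurlyeq m'$ if some sequence of reductions leads from $m'$
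to $m$. A reduction decreases the total number of dynamic operators and
variable occurrences. So each class has a longest sequence of
reductions, and its length is strictly monotone. In particular,
$\preccurlyeq$ is a partial order. The unit is least, because a term
without transitions is related by $\simeq$ to $\nil$.

A reduction of a factor is a reduction of the product, which gives
compatibility. A reduction of a product is a reduction of one factor, or
a communication, which has the effect of one reduction in each factor.
This gives condition (1) of Fact~\ref{Fact:Luttik}. It also shows that
the length is additive, which gives condition (2). Hence the monoid has
unique decomposition.

Now compare the indecomposable factors on the two sides of
$(t,\nil)(\nil,u)\equiv(t',\nil)(\nil,u')$. We obtain classes
$m_1,\dots,m_4$ such that
\[
 (t,\nil)\equiv m_1m_2 \enspace ,\quad
 (\nil,u)\equiv m_3m_4 \enspace ,\quad
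 (t',\nil)\equiv m_1m_3 \enspace ,\quad
 (\nil,u')\equiv m_2m_4 \enspace .
\]
A factor of a class is reachable from it by reductions, and reductions
keep a coordinate $\nil$ unchanged. So $m_1$ contains a pair
$(t_0,\nil)$, and $m_4$ contains a pair $(\nil,u_0)$. The class $m_2$
contains both a pair $(s,\nil)$ and a pair $(\nil,s_1)$. Substituting
$\nil$ for $z$ shows that $\partial s\approx s_1$ is sound. Thus $m_2$
contains $(\nil,\partial s)$, and also the equivalent pair
$(\partial s,\nil)$. Likewise, $m_3$ contains $(\nil,\partial s')$ and
$(\partial s',\nil)$ for some $s'$. The four equations now follow from
(\ref{Eqn:inj}).
\end{proof}

Theorems~\ref{Thm:main} and~\ref{Thm:one} together answer the question
from which we started.

\begin{cor}
Let $\Lambda$ be finite and non-empty. Consider recursion free CCS with
communication, the left merge and the communication merge, and with
restriction, relabelling or both. Bisimilarity has a finite equational
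basis over this language if, and only if, $\Lambda$ has exactly one
element.
\end{cor}

Our negative result covers the auxiliary operators of
Definition~\ref{Def:dynamic}. We do not know whether a finite basis can
be regained with auxiliary operators that persist after a transition.

\end{document}
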